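\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\PROP}{\textsc{prop}}
\newcommand{\Nwt}{\widetilde{\mathrm{Nw}}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\DSM}{\mathrm{DSM}}
\newcommand{\DIS}{\mathrm{DIS}}
\DeclareMathOperator{\Tr}{Trf}

\begin{document}

\title{The Diamond Lemma for Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A short, self-contained proof is given of Hellstr\"om's Diamond Lemma
  for linear \PROP s and sharp rewriting systems, with its original
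  hypotheses and conclusions. Networks are represented so that a
  subexpression is just a subgraph. The terse ambiguity underlying an
  arbitrary ambiguity is then found in one step, as the union of two
  subgraphs. No factorisation theory, feedback calculus, or generic
  rewriting framework is needed. The criticality version of the Diamond
  Lemma, for systems which need not be sharp, is obtained as well.
\end{abstract}

\section{Introduction}

To compute in an algebra given by generators and relations, one orients
the relations as rewrite rules and hopes that the outcome of rewriting
will not depend on the choices made along the way. A Diamond Lemma
reduces this hope to a check of the smallest expressions on which two
rules compete. When the expressions are words, as they are for
Bergman~\cite{Bergman}, these smallest expressions are easy to find: two
subwords that meet have a union, the union is a subword, and the rest of
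the word can be ignored.

In a \PROP\ the expressions are \emph{networks}, a kind of directed
acyclic graph. Hellstr\"om \cite[Theorem~10.24]{NR1} proved a Diamond
Lemma for these, in which a left hand side may be disconnected, may
contain edges attached to no operation, and may be matched in such a way
that a path leaves it and later returns. A subexpression is there a
factor in a `symmetric join', and it is not apparent that two factors
have anything like a union. The proof instead shrinks an ambiguity by one
vertex or edge at a time. Each step is justified by a factorisation
theorem \cite[Theorem~8.17]{NR1}, which rests on a theory of
homeomorphisms and embeddings of networks. A second long development,
concerning feedbacks, shows that inequalities between networks survive
being put in a context \cite[Section~9]{NR1}. The conclusion is then
drawn from the framework of~\cite{Generic}.

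The purpose of this text is to show that the argument for words carries
over after all. Two choices make this possible. The first is to treat the
inputs and outputs of a network as \emph{unoccupied ports} rather than as
edges. The second is to allow neutral vertices anywhere, and to leave
them in place throughout an argument. A subexpression is then a subgraph,
putting something in a context is a substitution for which associativity
is an identity of graphs, and two subexpressions have a set-theoretic
union.

\subsection{Structure of this text}

Section~\ref{Sec:Networks} describes the representation of networks.
Section~\ref{Sec:Sub} shows that contexts can be composed and that they
preserve strict inequalities. Section~\ref{Sec:Rewriting} constructs the
union (Lemma~\ref{L:Union}) and deduces the Diamond Lemma
(Theorem~\ref{T:Sharp}), as well as its criticality version
\cite[Theorem~10.22]{NR1}. References to~\cite{NR1} serve only to
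identify definitions and statements. The one outside result that is used
is the well-foundedness of the multiset order~\cite{DM}.

The theorems and the rewriting concepts in them are Hellstr\"om's, and
several of the tools also have a history. Port graphs, in a slightly
different form, are a familiar description of the free
\PROP~\cite{FongSpivak}, and substitution of a graph for a vertex is
standard in that subject~\cite{HRY}. Neutral vertices occur
in~\cite{NR1}, and Dixon and Kissinger~\cite{DixonKissinger} base their
rewriting of string diagrams on such points along the wires. The way a
network is cut in Lemma~\ref{L:Order} is adapted from the proof of
\cite[Theorem~9.17]{NR1}. Lemmas~\ref{L:Relative} and~\ref{L:OneType} are
Bergman's argument, arranged around a normal form map in a manner that is
folklore.

Restricting attention to the part of a graph covered by two matches has
been the usual approach to critical pairs in graph rewriting since
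Plump~\cite{Plump}. The closest work along that line is by Bonchi,
Gadducci, Kissinger, Soboci\'nski, and Zanasi~\cite{BGKSZ}; see
also~\cite{Matsui}. For \PROP s without Frobenius structure they use
convex matches, and they do not treat linear combinations or transference
types. There are also Diamond Lemmas for operads~\cite{DK} and for linear
monoidal categories~\cite{Elias,BS}, but these concern other notions of
subexpression. I know of no proof of Theorem~\ref{T:Sharp} besides the
original one. What is contributed here is the route to it, and in
particular the proof of Lemma~\ref{L:Union}.

\subsection{Notation}

Throughout, $\mc{R}$ is a commutative ring with $1 \neq 0$, and $\Omega$
is a set of symbols, each with an arity $\alpha(x)$ and a coarity
$\omega(x)$ in $\mathbb{N}$. Boolean matrices are compared entry by
entry, $q \otimes r$ is the block diagonal matrix with blocks $q$ and
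$r$, and $r^* = \sum_{k \geqslant 0} r^k$. A square boolean matrix is
nilpotent if and only if the directed graph of which it is the adjacency
matrix has no cycle. Paths and cycles are always directed.

\section{Networks}
\label{Sec:Networks}

\begin{definition}
  A \textbf{network} is a finite directed acyclic multigraph, with the
  incoming edges and the outgoing edges numbered at each vertex. It has
  one \emph{input vertex} without incoming edges and one \emph{output
  vertex} without outgoing edges. Every other vertex is \emph{inner}; it
  carries a label $x \in \Omega$ and has $\alpha(x)$ incoming and
  $\omega(x)$ outgoing edges. The edges leaving the input vertex are the
  \textbf{input legs}, those entering the output vertex are the
  \textbf{output legs}, and their numbers are the arity and coarity of
  the network. An edge which is both kinds of leg is \textbf{stray}.
  Isomorphic networks are identified, and $\Nwt(\Omega)$ is the set of
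  all networks.
\end{definition}

The network $a \otimes b$ consists of $a$ and $b$ side by side, the legs
of $a$ being numbered first. The network $a \circ b$ is obtained by
splicing the $i$th output leg of $b$ to the $i$th input leg of $a$, for
all $i$. Networks without inner vertices are permutations; $\mathsf{I}^m$
denotes the identity on $m$ edges and $\mathsf{X}$ the crossing of two
edges. With these operations $\Nwt(\Omega)$ is the free \PROP\ on
$\Omega$, although its universal property will not be needed. The formal
$\mc{R}$-linear combinations of networks of coarity $m$ and arity $n$
form the module $\mc{R}\{\Omega\}(m,n)$, and $\circ$ and $\otimes$ are
extended bilinearly.

The \textbf{transference} $\Tr(\mu)$ of a network $\mu$ is the boolean
matrix whose $(i,j)$ entry is $1$ when some path begins with input leg
$j$ and ends with output leg $i$. For a boolean matrix $q$, let
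$\mc{Y}(q)$ be the set of networks $\mu$ with $\Tr(\mu) \leqslant q$, and
let $\mc{M}(q)$ be the free $\mc{R}$-module with basis $\mc{Y}(q)$.

\begin{definition}
  A \textbf{port graph} consists of:
  \begin{itemize}
    \item a finite set of labelled vertices, where a vertex with label
      $x$ has $\alpha(x)$ numbered \emph{inports} and $\omega(x)$
      numbered \emph{outports};
    \item a set of \textbf{links}, each going from an outport to an
      inport, such that no port is on two links;
    \item a numbering of the \textbf{inputs} and one of the
      \textbf{outputs}, these being the inports and outports
      respectively that are \textbf{free}, i.e., on no link.
  \end{itemize}
  The transference of an acyclic port graph has $1$ in position $(i,j)$
  when there is a path of zero or more links from the vertex with input
  $j$ to the vertex with output $i$.
\end{definition}

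Unless otherwise stated, labels are taken from
$\Omega \cup \{\natural\}$, where $\natural$ is a new symbol of arity and
coarity $1$. Vertices labelled $\natural$ are called \textbf{dots} and
the others \textbf{proper}. A dot may be \emph{inserted} on a link, which
is then replaced by two links. It may also be inserted at a free port, in
which case it is linked to that port and its other port takes over the
number. The result of any number of insertions is a \textbf{subdivision}.
Subdividing affects neither acyclicity nor transference.

Call two ports adjacent if they are on the same link or belong to the
same dot. The connected components of this relation are the
\textbf{wires}. In an acyclic port graph $G$, a wire runs from an input
or an outport of a proper vertex, through zero or more dots, to an output
or an inport of a proper vertex. A wire without links is thus either a
single free port of a proper vertex, or the two ports of an isolated dot.

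Taking the proper vertices as inner vertices and the wires as edges gives
a network $|G|$ with the same transference as $G$, and $G$ is said to
\emph{represent} it. Every network has a \textbf{minimal} representative,
with one isolated dot for each stray edge and no other dots. Its other
representatives are the subdivisions of the minimal one.

\section{Subexpressions}
\label{Sec:Sub}

\subsection{Contexts}

\begin{definition}
  A \textbf{context} is a port graph $C$ with one additional vertex
  $\square$, of any arity and coarity, such that every cycle passes
  through $\square$. If the port graph $H$ has as many inputs and outputs
  as $\square$ has inports and outports, then $C[H]$ is the port graph
  obtained by replacing $\square$ with $H$, each port of $\square$ being
  identified with the corresponding free port of $H$.

  A \textbf{subgraph} $A$ of an acyclic port graph $G$ consists of some
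  vertices of $G$ and \emph{some} of the links between them, together
  with a numbering of the ports that are free in $A$. The context $G/A$
  is obtained by replacing $A$ with a vertex $\square$ whose ports are
  the free ports of $A$. All links that are not in $A$ are kept.
\end{definition}

Substitution neither creates nor merges any links. Hence $H$ is a
subgraph of $C[H]$, with $C[H]/H = C$ when $C[H]$ is acyclic, and
\begin{equation} \label{Eq:Subst}
  C\bigl[D[H]\bigr] = C[D][H], \qquad
  G = (G/A)[A], \qquad
  G/A = (G/U)[U/A]
\end{equation}
for contexts $C,D$ and subgraphs $A \subseteq U \subseteq G$. In each
case the two sides have the same vertices, links, and numberings.

Inserting a dot in $C$ or in $H$ inserts a dot in $C[H]$. When $C[H]$ is
acyclic, the network it represents therefore depends only on $C$ and
$\mu = |H|$, and it does not change if $C$ is subdivided. This network is
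written $C[\mu]$. The associated \textbf{embedding} of $\mu$ into
$C[\mu]$ sends each proper vertex of $H$ to itself, and each wire of $H$
to the wire of $C[H]$ containing it.

Conversely, every free port of $C[H]$ is a free port of $C$, and every
link of $C[H]$ is a link of $C$ or of $H$. Assigning each inserted dot
accordingly gives the following observation.
\begin{equation} \label{Eq:Subdiv}
  \parbox{0.82\linewidth}{Every subdivision of $C[H]$ has the form
  $C'[H']$, where $C'$ is a subdivision of $C$ and $H'$ is obtained from
  $H$ by inserting dots on links only.}
\end{equation}

\subsection{Transference}

After subdividing a context $C$, one may assume that every port of
$\square$ is linked to some other vertex. Removing $\square$ then leaves
an acyclic port graph $K$, the \textbf{body} of $C$. Number the free
ports of $C$ first, and after them the ports that were linked to
$\square$, in the order given by $\square$. This divides the transference
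of $K$ into blocks,
\[
  \Tr(K) =
  \begin{bmatrix} p_{11} & p_{12} \\ p_{21} & p_{22} \end{bmatrix}.
\]

\begin{definition} \label{D:Type}
  The context $C$ has \textbf{type} $(q,r)$ if $p_{22}r$ is nilpotent and
  $p_{11} + p_{12} r (p_{22} r)^* p_{21} \leqslant q$. The linear maps
  $\mc{M}(r) \longrightarrow \mc{M}(q)$ given by $\mu \mapsto C[\mu]$,
  for $C$ of type $(q,r)$, make up the set $\mc{V}(q,r)$.
\end{definition}

These maps are well-defined by the next lemma. In the notation
of~\cite{NR1} one has $C[\mu] = |K| \rtimes \mu$, and every network with
enough legs occurs as $|K|$, so $\mc{V}(q,r)$ is the set of
\cite[Definition~10.1]{NR1}. (That definition allows an upper bound in
place of $\Tr(K)$, which makes no difference since both conditions are
monotone.)

\begin{lemma} \label{L:Type}
  Let $C$ be a context, and let $H$ range over acyclic port graphs with
  arbitrary labels. For $q$ and $r$ of the appropriate sizes, the
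  following are equivalent:
  \begin{enumerate}
    \item[\textup{(i)}] $C$ has type $(q,r)$.
    \item[\textup{(ii)}] For some $H$ with $\Tr(H) = r$, the graph $C[H]$
      is acyclic and has transference $\leqslant q$.
    \item[\textup{(iii)}] For every $H$ with $\Tr(H) \leqslant r$, the
      graph $C[H]$ is acyclic and has transference $\leqslant q$.
  \end{enumerate}
  Moreover, if $v \in \mc{V}(q,r)$ and $w \in \mc{V}(r,r')$ then
  $v \circ w \in \mc{V}(q,r')$.
\end{lemma}
\begin{proof}
  Let $h = \Tr(H)$. A cycle in $C[H]$ must alternate between passages
  through $H$, which are recorded by $h$, and passages through $K$ from
  an output of $H$ to an input of $H$, which are recorded by $p_{22}$.
  Hence $C[H]$ is acyclic if and only if $p_{22}h$ is nilpotent. The
  paths from an input to an output of $C[H]$ that avoid $H$ are recorded
  by $p_{11}$, and those that pass through it $k+1$ times are recorded by
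  $p_{12}h(p_{22}h)^k p_{21}$. Thus
  \[
    \Tr\bigl(C[H]\bigr) = p_{11} + p_{12} h (p_{22} h)^* p_{21}.
  \]
  Taking $h=r$ shows that (ii) implies (i), and monotonicity in $h$ shows
  that (i) implies (iii). Finally (iii) implies (ii), because every $r$
  is a transference: take a vertex with one input for each column, a
  vertex with one output for each row, and a link for each entry~$1$.

  For the last claim, let $v$ and $w$ be given by contexts $C$ and $D$,
  and let $\Tr(H) = r'$. By (iii), applied twice,
  $C[D][H] = C\bigl[D[H]\bigr]$ is acyclic with transference
  $\leqslant q$. So $C[D]$ is a context, and it has type $(q,r')$
  by~(ii).
\end{proof}

\subsection{Orders}

\begin{definition}
  Let $P$ be a quasi-order $\leqslant$ on $\Nwt(\Omega)$ which relates
  only networks of equal arity and equal coarity. Write $\nu < \mu$ if
  $\nu \leqslant \mu$ but not $\mu \leqslant \nu$. One calls $P$
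  \textbf{well-founded} if every nonempty set has a $<$-minimal element.
  It is a \textbf{strict \PROP\ quasi-order} if $\leqslant$ and $<$ are
  both preserved by composing or tensoring, on either side, with a fixed
  network.

  For $a$ of arity $m+1$ and $b$ of coarity $m+1$, let
  \[
    \langle a,b \rangle =
    (a \otimes \mathsf{I}^1) \circ (\mathsf{I}^m \otimes \mathsf{X})
    \circ (b \otimes \mathsf{I}^1).
  \]
  This is $a \circ b$ with the last edge from $b$ to $a$ cut, the two
  halves becoming the last output leg and the last input leg. $P$ has the
  \textbf{strict uncut property} if
  $\langle a,b \rangle \leqslant \langle c,d \rangle$ implies
  $a \circ b \leqslant c \circ d$, and likewise with $<$ in both places.
  The number $m$ may differ between the two sides.
\end{definition}

\begin{lemma} \label{L:Order}
  Let $P$ be a strict \PROP\ quasi-order with the strict uncut property,
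  and let $v \in \mc{V}(q,r)$. If $\nu,\mu \in \mc{Y}(r)$ and
  $\nu < \mu$, then $v(\nu) < v(\mu)$.
\end{lemma}
\begin{proof}
  Let $v$ be given by a context with body $K$. Then
  $|K| \otimes \nu < |K| \otimes \mu$. From these two networks one gets
  $v(\nu)$ and $v(\mu)$ by one and the same sequence of operations, each
  of which either renumbers the free ports or adds a link from the last
  output to the last input. All intermediate graphs are acyclic, since
  the final ones are. Renumbering is composition with permutations, so it
  preserves $<$. That adding the link preserves $<$ follows from the
  strict uncut property and this claim: \emph{if adding the link to $G$
  gives an acyclic graph $G^+$, then $|G| = \langle a,b \rangle$ and
  $|G^+| = a \circ b$ for some $a$ and $b$.}

  To prove the claim, first insert a dot at every free port of $G$, so
  that the new link joins two of these dots. List the vertices of $G^+$
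  so that all links go forward, with the dots carrying its inputs first
  and those carrying its outputs last. Divide the list just after the
  vertex where the new link starts. Number the links from the first part
  to the second so that the new link comes last. The first part then
  represents a network $b$, and the second a network $a$, as required.
\end{proof}

\section{Rewriting}
\label{Sec:Rewriting}

\subsection{Reductions}

\begin{definition}
  A \textbf{rule} is a triplet $s = (q_s,\mu_s,a_s)$, where $q_s$ is a
  boolean matrix, $\mu_s \in \mc{Y}(q_s)$, and $a_s \in \mc{M}(q_s)$. It
  is \textbf{sharp} if $q_s = \Tr(\mu_s)$. Given a quasi-order $P$, let
  $\DSM(\mu,q)$ be the span of all $\nu \in \mc{Y}(q)$ with $\nu < \mu$.
  The rule is \textbf{compatible} with $P$ if $a_s \in \DSM(\mu_s,q_s)$.
  A \textbf{rewriting system} is a set of rules; it is sharp or
  compatible if all its rules are.
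\end{definition}

From here on, $P$ is a well-founded strict \PROP\ quasi-order with the
strict uncut property, and $S$ is a rewriting system compatible with $P$.
Sharpness is assumed only where it is stated.

\begin{definition}
  A \textbf{step} of type $q$ at $\mu \in \mc{Y}(q)$ is a pair $(v,s)$
  with $s \in S$, $v \in \mc{V}(q,q_s)$, and $v(\mu_s) = \mu$. Its
  \textbf{simple reduction} $t_{v,s}$ is the linear map on $\mc{M}(q)$
  which sends $\mu$ to $v(a_s)$ and fixes all other networks. A
  \textbf{reduction} of type $q$ is a composition of zero or more such
  maps. Four subsets of $\mc{M}(q)$ are defined in terms of these:
  \begin{itemize}
    \item $\Irr(S)(q)$ is the set of \textbf{irreducible} elements, those
      fixed by all reductions.
    \item $\mc{I}(S)(q)$ is the span of all $b - t(b)$, for
      $b \in \mc{M}(q)$ and reductions $t$.
    \item $\Red(S)(q)$ is the set of those $b$ that are both
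      \textbf{persistently reducible} (for every reduction $t$, some
      reduction makes $t(b)$ irreducible) and \textbf{uniquely reducible}
      (at most one irreducible element has the form $t(b)$).
    \item $\DIS(\mu,q)$ is the span of all $v(\mu_s - a_s)$, for steps
      $(v,s)$ of type $q$ at networks $\nu < \mu$.
  \end{itemize}
\end{definition}

If $(v,s)$ is a step at $\mu$, then $v(a_s) \in \DSM(\mu,q)$ by
Lemma~\ref{L:Order}. Furthermore
\begin{equation} \label{Eq:Step}
  b - t_{v,s}(b) = c \, v(\mu_s - a_s),
  \qquad\text{where $c$ is the coefficient of $\mu$ in $b$.}
\end{equation}
Hence $t_{v,s}$ changes $b$ precisely when $\mu$ occurs in $b$. It
follows that $\Irr(S)(q)$ is spanned by the networks at which there is no
step, and that $\mc{I}(S)(q)$ is spanned by the elements
$v(\mu_s - a_s)$.

\begin{lemma} \label{L:Terminate}
  There is no infinite sequence in $\mc{M}(q)$ in which each element is
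  changed into the next by a simple reduction. Hence every element is
  made irreducible by some reduction.
\end{lemma}
\begin{proof}
  Dershowitz and Manna~\cite{DM} showed that, over a well-founded order,
  one cannot go on forever modifying a finite set by removing one or more
  elements and adding finitely many that are each smaller than one of
  those removed. By \eqref{Eq:Step}, this is how a simple reduction that
  changes $b$ modifies the set of networks occurring in~$b$.
\end{proof}

\subsection{Ambiguities}

\begin{definition}
  An \textbf{ambiguity} of type $q$ is a triplet $(t_1,\mu,t_2)$, where
  $t_i = t_{v_i,s_i}$ for two steps $(v_i,s_i)$ of type $q$ at the same
  network $\mu$, the \textbf{site}. The ambiguity is
  \begin{itemize}
    \item \textbf{resolvable} if $t_3(t_1(\mu)) = t_4(t_2(\mu))$ for some
      reductions $t_3$ and $t_4$;
    \item \textbf{resolvable relative to} $P$ if
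      $t_1(\mu) - t_2(\mu) \in \DIS(\mu,q)$;
    \item a \textbf{shadow} of the type $r$ ambiguity $(t_1',\mu',t_2')$
      if some $v \in \mc{V}(q,r)$ satisfies $v(\mu') = \mu$ and
      $v(t_i'(\mu')) = t_i(\mu)$ for $i=1,2$;
    \item a \textbf{montage} if there is some
      $v \in \mc{V}(q, q_{s_1} \otimes q_{s_2})$ for which
      $v_1(b) = v(b \otimes \mu_{s_2})$ on $\mc{M}(q_{s_1})$ and
      $v_2(b) = v(\mu_{s_1} \otimes b)$ on $\mc{M}(q_{s_2})$.
  \end{itemize}
\end{definition}

\begin{lemma} \label{L:Relative}
  An ambiguity is resolvable relative to $P$ if it is
  \textup{(i)}~resolvable, \textup{(ii)}~a shadow of an ambiguity which
  is resolvable relative to $P$, or \textup{(iii)}~a montage.
\end{lemma}
\begin{proof}
  (i) If $b \in \DSM(\mu,q)$ and $t$ is a simple reduction, then
  $t(b) \in \DSM(\mu,q)$ and $b - t(b) \in \DIS(\mu,q)$ by
  \eqref{Eq:Step}. The same then holds for every reduction $t$. Apply
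  this to $b = t_1(\mu)$ with $t = t_3$, and to $b = t_2(\mu)$ with
  $t = t_4$.

  (ii) Let $v \in \mc{V}(q,r)$ and $\mu' \in \mc{Y}(r)$. If $(w,s)$ is a
  step of type $r$ at $\nu < \mu'$, then $(v \circ w,s)$ is a step of
  type $q$ at $v(\nu) < v(\mu')$, by Lemmas~\ref{L:Type}
  and~\ref{L:Order}. Hence
  \begin{equation} \label{Eq:DIS}
    v\bigl( \DIS(\mu',r) \bigr) \subseteq \DIS\bigl( v(\mu'), q \bigr),
  \end{equation}
  from which the claim is immediate.

  (iii) Write $s_i = (q_i,\mu_i,a_i)$. Then $t_1(\mu) - t_2(\mu)$ is the
  image under $v$ of
  \[
    a_1 \otimes \mu_2 - \mu_1 \otimes a_2 =
    a_1 \otimes (\mu_2 - a_2) - (\mu_1 - a_1) \otimes a_2 .
  \]
  For each network $\nu$ occurring in $a_1$, the context
  $\nu \otimes \square$ has type $(q_1 \otimes q_2, q_2)$, and
  $\nu \otimes \mu_2 < \mu_1 \otimes \mu_2$. The first term on the right
  is therefore in $\DIS(\mu_1 \otimes \mu_2, q_1 \otimes q_2)$, and by
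  symmetry so is the second. Now use \eqref{Eq:DIS}.
\end{proof}

An ambiguity is understood to come with the data that produce it: the
rules $s_i$, contexts $C_i$ for the maps $v_i$, and identifications of
the $C_i[\mu_{s_i}]$ with the site. These determine the embeddings of
$\mu_{s_1}$ and $\mu_{s_2}$ into the site to which the next definition
refers. Its three conditions are the six of
\cite[Definition~10.12]{NR1}, taken in pairs.

\begin{definition}
  An ambiguity is \textbf{terse} if the following hold for
  $\{i,j\} = \{1,2\}$:
  \begin{enumerate}
    \item[(T1)] Each inner vertex and each edge of the site is in the
      image of $\mu_{s_1}$ or of $\mu_{s_2}$.
    \item[(T2)] An output leg of $\mu_{s_i}$ and an input leg of
      $\mu_{s_j}$ never have the same image.
    \item[(T3)] If an output leg of $\mu_{s_i}$ and a different edge
      which is an input leg of $\mu_{s_i}$ have the same image, then this
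      edge of the site is in the image of $\mu_{s_j}$.
  \end{enumerate}
  A terse ambiguity which is not a montage is \textbf{decisive}.
\end{definition}

\begin{lemma} \label{L:Union}
  If $S$ is sharp, then every ambiguity is a shadow of a terse ambiguity.
\end{lemma}
\begin{proof}
  Consider an ambiguity of type $q$, with rules $s_i$ and contexts $C_i$.
  Let $H_i$ be the minimal representative of $\mu_{s_i}$. Both $C_1[H_1]$
  and $C_2[H_2]$ represent the site, so they differ only in their dots,
  which we regard as all distinct. Let $G$ be the representative of the
  site that has, along each wire, first the dots of $C_1[H_1]$ and then
  those of $C_2[H_2]$.

  This $G$ is a subdivision of each $C_i[H_i]$. By \eqref{Eq:Subdiv} it
  has subgraphs $A_1$ and $A_2$ such that $G/A_i$ is a subdivision of
  $C_i$, and $A_i$ is $H_i$ with dots inserted on links only. As $H_i$ is
  minimal, two things follow:
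  \begin{enumerate}
    \item[(1)] Every link of $A_i$ is on a wire of $A_i$ that has proper
      vertices at both ends.
    \item[(2)] A dot which is isolated in $A_i$ is a dot of $H_i$. Hence
      no dot is isolated in both $A_1$ and $A_2$.
  \end{enumerate}

  Let $U = A_1 \cup A_2$ consist of the vertices and the links that
  belong to $A_1$ or $A_2$, with its free ports numbered in any way. Let
  $r = \Tr(U)$. Since $(G/U)[U] = G$, the context $G/U$ has type $(q,r)$
  by Lemma~\ref{L:Type}(ii). Since $(U/A_i)[A_i] = U$, and
  $\Tr(A_i) = q_{s_i}$ by sharpness, the context $U/A_i$ likewise has
  type $(r,q_{s_i})$. The rules $s_i$ in the contexts $U/A_i$ thus form a
  type $r$ ambiguity with site $|U|$. The given ambiguity is a shadow of
  it, because $G/A_i = (G/U)[U/A_i]$ by \eqref{Eq:Subst}.

  It remains to see that the new ambiguity is terse. Every vertex of $U$
  is in $A_1$ or $A_2$, so consider a wire $e$ of $U$.

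  Suppose $e$ contains a link. By (1), $e$ is then itself a wire of some
  $A_i$, and it is not a leg of $|A_i|$. So $e$ is in the image of
  $\mu_{s_i}$, but is not the image of any leg of $\mu_{s_i}$. This gives
  (T1), (T2), and both instances of (T3) at~$e$.

  Otherwise $e$ is a free port of a proper vertex, or an isolated dot. It
  is then a wire of each $A_i$ that contains its vertex, and it contains
  no other wire of $A_1$ or $A_2$. This gives (T1) and (T3). As for (T2),
  a single port cannot be both an input and an output, and by (2) an
  isolated dot of $U$ belongs to only one of $A_1$ and $A_2$.
\end{proof}

\begin{example}
  Let $\mathsf{x},\mathsf{y},\mathsf{z}$ have arity and coarity $1$, let
  $\mu_{s_1} = \mathsf{x} \circ \mathsf{y}$ and
  $\mu_{s_2} = \mathsf{z} \otimes \mathsf{I}^1$, and take
  $\mathsf{z} \otimes (\mathsf{x} \circ \mathsf{y})$ as site. If $C_2$
  places the stray edge of $\mu_{s_2}$ between $\mathsf{y}$ and
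  $\mathsf{x}$, then its dot becomes part of $A_1$ as well, and $U$
  represents the whole site. If $C_2$ places it after $\mathsf{x}$, then
  no link between $\mathsf{x}$ and that dot belongs to $A_1$ or $A_2$. In
  this case $U$ is a disjoint union, and the terse ambiguity is a
  montage. This is why subgraphs must be allowed to omit links.
\end{example}

\subsection{The Diamond Lemma}

\begin{lemma} \label{L:OneType}
  For each boolean matrix $q$, the following are equivalent:
  \begin{enumerate}
    \item[\textup{(a)}] All ambiguities of type $q$ are resolvable.
    \item[\textup{(a$'$)}] All ambiguities of type $q$ are resolvable
      relative to $P$.
    \item[\textup{(b)}] $\Red(S)(q) = \mc{M}(q)$.
    \item[\textup{(c)}] $\mc{M}(q) = \Irr(S)(q) \oplus \mc{I}(S)(q)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma~\ref{L:Terminate}, every element is persistently reducible and
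  $\mc{M}(q) = \Irr(S)(q) + \mc{I}(S)(q)$. Two irreducible elements
  $t(b)$ and $t'(b)$ differ by an element of
  $\Irr(S)(q) \cap \mc{I}(S)(q)$, so (c) implies (b). Reducing
  $t_1(\mu)$ and $t_2(\mu)$ to irreducible elements shows that (b)
  implies (a). By Lemma~\ref{L:Relative}(i), (a) implies (a$'$).

  Now assume (a$'$). At each $\mu \in \mc{Y}(q)$ where there is a step,
  choose one, and call its simple reduction $t_\mu$. Since
  $t_\mu(\mu) \in \DSM(\mu,q)$, well-founded recursion defines a linear
  map $N\colon \mc{M}(q) \longrightarrow \Irr(S)(q)$ by
  \[
    N(\mu) = \begin{cases}
      \mu & \text{if there is no step at $\mu$,}\\
      N\bigl( t_\mu(\mu) \bigr) & \text{otherwise.}
    \end{cases}
  \]
  We show by induction on $\mu$ that $N\bigl(v(\mu_s - a_s)\bigr) = 0$
  for every step $(v,s)$ at $\mu$. The induction hypothesis says that $N$
  vanishes on $\DIS(\mu,q)$. Applying (a$'$) to $(t_\mu,\mu,t_{v,s})$
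  therefore gives
  \[
    N\bigl( v(a_s) \bigr) = N\bigl( t_\mu(\mu) \bigr) = N(\mu) =
    N\bigl( v(\mu_s) \bigr),
  \]
  as wanted. Thus $N$ vanishes on $\mc{I}(S)(q)$, while it is the
  identity on $\Irr(S)(q)$. The sum is therefore direct, which is (c).
\end{proof}

\begin{theorem}[Diamond Lemma for sharp rewriting systems;
  {\cite[Theorem~10.24]{NR1}}] \label{T:Sharp}
  Suppose $P$ is a well-founded strict \PROP\ quasi-order on
  $\Nwt(\Omega)$ with the strict uncut property, and $S$ is a sharp
  rewriting system for $\mc{R}\{\Omega\}$ compatible with $P$. The
  following conditions are equivalent:
  \begin{enumerate}
    \item[\textup{(a)}] Every decisive ambiguity of $S$ is resolvable.
    \item[\textup{(a$'$)}] Every decisive ambiguity of $S$ is resolvable
      relative to $P$.
    \item[\textup{(b)}] $\Red(S)(q) = \mc{M}(q)$ for every boolean
      matrix $q$.
    \item[\textup{(c)}] $\mc{M}(q) = \Irr(S)(q) \oplus \mc{I}(S)(q)$ for
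      every boolean matrix $q$.
  \end{enumerate}
\end{theorem}
\begin{remark}
  When $q$ is the $m \times n$ matrix of ones, (c) is a decomposition of
  the whole of $\mc{R}\{\Omega\}(m,n)$.
\end{remark}
\begin{proof}
  By Lemma~\ref{L:OneType}, conditions (b) and (c) are equivalent and
  imply (a). By Lemma~\ref{L:Relative}(i), (a) implies (a$'$). Assume
  (a$'$). A terse ambiguity is either decisive or a montage, so by
  Lemma~\ref{L:Relative}(iii) all terse ambiguities are resolvable
  relative to $P$. By Lemmas~\ref{L:Union} and~\ref{L:Relative}(ii), all
  ambiguities are. Lemma~\ref{L:OneType} now gives~(b).
\end{proof}

Sharpness was used in one place only, namely to determine the type of
$U/A_i$ in Lemma~\ref{L:Union}. For the further ambiguities that can
appear without it, see \cite[Example~10.28]{NR1} and~\cite{Wrap}. All the
other lemmas hold for any compatible system, and they suffice for the
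other Diamond Lemma of~\cite{NR1}.

An ambiguity is a \textbf{proper shadow} of another if it is a shadow of
it but not conversely. It is \textbf{shadow-minimal} if it is not a
proper shadow of any ambiguity, and \textbf{shadow-critical} if it is not
a proper shadow of a shadow-minimal one. A shadow-critical ambiguity
which is not a montage is \textbf{critical}.

\begin{theorem}[Diamond Lemma, criticality version;
  {\cite[Theorem~10.22]{NR1}}]
  Theorem~\ref{T:Sharp} holds without the assumption that $S$ is sharp,
  if `decisive' is replaced by `critical'.
\end{theorem}
\begin{proof}
  Shadow-minimal ambiguities are shadow-critical. Hence every ambiguity
  either is shadow-critical or is a shadow of one that is. Use this in
  place of Lemma~\ref{L:Union} in the previous proof.
\end{proof}

\end{document}
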